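# Four-body parameter and shallow tetramer spectrum of low-dimensional bosons with three-body interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Efimov-like tetramers of bosons with a resonant three-body interaction of finite range are known from a numerical calculation in a single fractional dimension. Here the shallow spectrum of the two-channel model is derived analytically, with controlled errors, in every dimension $1<d<2$ where the effect exists. We obtain the four-body parameter in closed form, with the levels counted from the ground state. We also find the leading correction to the geometric law and the couplings at which the tetramers enter the four-atom continuum. The scaling factor converges geometrically, contrary to the slow convergence inferred from numerics, and its leading correction changes sign at $d=3/2$.

## I. Introduction

Particles with resonant short-range forces can form a geometric sequence of bound states, the best-known example being the Efimov trimers [1,2]. The ratio of successive energies is universal, while the position of the sequence is set by short-distance physics. For three bosons near a narrow Feshbach resonance the effective range fixes this position [3], and Gogolin, Mora and Egger calculated it analytically [4]. The correction linear in the range vanishes at unitarity [5]. The zero-range three-body problem has also been solved in non-integer dimensions [6], and the geometric law has been proved in a simple model [7].

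In low dimensions, three-body forces produce similar effects in the four-body sector. Four planar bosons have infinitely many bound states at a three-body resonance [8,9]. Below two dimensions these states form an ordinary geometric sequence, whose exponent was found by Hryhorchak and Pastukhov [10]. Finite ranges were included through a two-channel model, first for fermions [11] and then for bosons by Polkanov, Hryhorchak and Pastukhov [12]. The thermodynamics of the bosonic model is discussed in Ref. [13]. Reference [12] computed eight tetramer levels numerically at $d=1.59$ and concluded that their ratios approach the universal value very slowly. To our knowledge, no analytic expression is available for the position of this sequence or for its rate of convergence.

The present work derives both, together with the positions of the four-body resonances. We take from Ref. [4] the idea of matching a zero-range solution to a Barnes integral. In that work a hyperbolic substitution turns the integral equation into a convolution, which does not happen here. We show instead that the kernel commutes with a Jacobi differential operator. We then bound the matching error, prove that the quantization condition neither misses nor adds a level, and calculate the next order.

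## II. Model

We consider the Hamiltonian of Ref. [12], with $\hbar=1$ and $1<d<2$:

$$
H=\int_{\bf p}\varepsilon_{\bf p}\psi^\dagger_{\bf p}\psi_{\bf p}+\int_{\bf p}\Big(\frac{\varepsilon_{\bf p}}3+\delta\omega_\Lambda\Big)\Psi^\dagger_{\bf p}\Psi_{\bf p}+\frac g{3!}\int_{{\bf p}_1,{\bf p}_2,{\bf p}_3}\big(\Psi^\dagger_{{\bf p}_1+{\bf p}_2+{\bf p}_3}\psi_{{\bf p}_1}\psi_{{\bf p}_2}\psi_{{\bf p}_3}+{\rm h.c.}\big).\tag{1}
$$

Here $\psi$ describes atoms with dispersion $\varepsilon_{\bf p}=p^2/2m$, and $\Psi$ describes closed-channel trimers. After renormalization two parameters remain: the range $r_0$, defined by $g=1/(mr_0^{2-d})$, and the three-body coupling $g_3$. Unitarity corresponds to $g_3^{-1}=0$, and for $g_3<0$ there is no trimer.

We use the abbreviations

$$
\nu=2-d,\qquad \mu=\frac\nu2,\qquad a=\frac{3d-2}4,\qquad \mathcal N=\frac{3\,(9/8)^{d-1}}{|\Gamma(1-d)|\,\Gamma(d/2)} .
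$$

Since $|\Gamma(1-d)|>3.5$, we have $\mathcal N<1$. For $g_3^{-1}\le0$, the two parameters are traded for momenta $\lambda$ and $\sigma$:

$$
\Big(\frac23\lambda^2r_0^2\Big)^{\nu}=\frac{|\Gamma(1-d)|}{6(2\sqrt3\pi)^d},\qquad \Big(\frac23\sigma^2\Big)^{d-1}=-\frac{(2\sqrt3\pi)^d}{mg_3|\Gamma(1-d)|}.\tag{2}
$$

## III. Four-body problem

Write the energy as $-2\kappa^2/3m$ and put $P=p^2+\kappa^2$. The integral equation of Ref. [12] for the $s$-wave atom-trimer amplitude becomes

$$
\big[P^{d-1}+\lambda^{-2\nu}P+\sigma^{2d-2}\big]C(p)=2\mathcal N\,\Gamma(\mu)\int_0^\infty dp'\,p'^{\,d-1}\,\overline{Q^{-\mu}}\;C(p'),\tag{3}
$$

where $Q=p^2+p'^2+\frac23pp'\cos\chi+\frac89\kappa^2$. The bar denotes the average over $\chi\in(0,\pi)$ with weight $\sin^{d-2}\chi$. As in Ref. [12], this equation defines the problem for non-integer $d$.

All results are expressed through the function

$$
t(s)=\mathcal N\sum_{j\ge0}\frac{\Gamma\big(j+\frac{\mu+is}2\big)\,\Gamma\big(j+\frac{\mu-is}2\big)}{9^j\,(d/2)_j\,j!},\tag{4}
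$$

where $(\cdot)_j$ is the Pochhammer symbol. The Efimov window is $t(0)>1$. It contains $1.05\le d<2$, because the first term alone gives $t(0)>22(d-1)$. Inside the window, let $\eta$ be the positive root of $t(\eta)=1$, and define

$$
\delta(k)={\rm Im}\ln\frac{\Gamma(1+ik)}{\Gamma(a+\frac{ik}2)\Gamma(\frac{\mu+ik}2)},\qquad
\Phi(b)=\frac1{4b}\,{\rm P}\!\!\int_{-\infty}^{\infty}\!ds\,\ln|1-t(s)|\,\coth\frac{\pi(\eta-s)}{2b}.\tag{5}
$$

The branch of $\delta$ is continuous, with $\delta(0)=0$.

Let $\kappa_0\ge\kappa_1\ge\dots$ list all tetramers at unitarity, starting from the ground state, and let $\zeta_n=(\kappa_n/\lambda)^{2\nu}$. We prove that, as $n\to\infty$,

$$
\kappa_n=\kappa_*e^{-\pi n/\eta}\big[1+B\zeta_n+o(\zeta_n)\big],\tag{6}
$$

with

$$
\kappa_*=\lambda\exp\frac{\delta(\eta)+\Phi(\nu)-3\pi/4}{\eta},\tag{7}
$$

$$
B=\frac{\eta^2+5\mu^2}{16\,\eta\,t'(\eta)}\,\frac{\Gamma(-\nu)^2}{\Gamma(-2\nu)}\left|\frac{\Gamma(-\nu+i\eta)\,\Gamma(\frac{\mu+i\eta}2)}{\Gamma(i\eta)\,\Gamma(a+\frac{i\eta}2)}\right|^2.\tag{8}
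$$

For $g_3<0$, the $n$th $s$-wave tetramer is bound precisely when $\sigma<\sigma_n$, where

$$
\eta\ln\frac\lambda{\sigma_n}=\pi\Big(n+\frac12\Big)-\Phi(\nu)-\Phi(d-1)+o(1).\tag{9}
$$

Below, $\lesssim$ and $\gtrsim$ denote inequalities up to positive constants that depend only on $d$.

### A. Zero-range solutions

At unitarity set $y=1+p^2/\kappa^2=e^{2x}$, $C=y^{-a}w(x)$ and $X=\ln(\lambda/\kappa)$. Equation (3) becomes

$$
(1+V-T)w=0,\qquad V=e^{2\nu(x-X)},\qquad x>0.\tag{10}
$$

The operator $T$ does not depend on $X$. It is symmetric for the pairing $\langle f,w\rangle=\int_0^\infty fw\,\rho\,dx$, where $\rho=(1-e^{-2x})^{-\mu}$. Expansion in $\cos\chi$ gives its kernel with respect to $\rho\,dx$:

$$
T(x,x')=2\mathcal N\sum_{j\ge0}\frac{\Gamma(\mu+2j)}{9^j(d/2)_jj!}\,\frac{(yy')^{\mu/2}[(y-1)(y'-1)]^j}{(y+y'-\frac{10}9)^{\mu+2j}}.\tag{11}
$$

At large $y,y'$ the last fraction becomes $[2\cosh(x-x')]^{-\mu-2j}$. This defines a positive convolution kernel $T_0(x-x')$, and

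$$
T_0(x)\lesssim e^{-\mu|x|},\qquad |T(x,x')-T_0(x-x')|\lesssim e^{-\mu|x-x'|-2\max(x,x')}.\tag{12}
$$

Termwise integration shows that the Fourier transform of $T_0$ is $t(s)$.

*Zeros of $\tau-t(s)$.* By the product formula for $\Gamma$, every term of Eq. (4) decreases with $|s|$ on the real axis. Thus $t'(k)<0$ for $k>0$, and $t''(0)<0$. We claim that for $\tau=t(k)$ with $0\le k\le\eta$, the only zeros of $\tau-t(s)$ in the strip $|{\rm Im}\,s|\le2$ are $s=\pm k$.

On the line ${\rm Im}\,s=2$, write $(\mu+is)/2=z-1$ with ${\rm Re}\,z=\xi=\mu/2$. The terms $j=0$ and $j=1$ of the sum in Eq. (4) are

$$
|\Gamma(z)|^2\frac{\bar z}{z-1}\qquad\text{and}\qquad \frac{2}{9d}|\Gamma(z)|^2\,\bar z(\bar z+1).
$$

Their real parts are at most $-|\Gamma(z)|^2\xi/(1-\xi)$ and $\frac29|\Gamma(z)|^2\xi(1+\xi)$, so together they have negative real part. Since $j!/(1/2)_j\le2j$, each term with $j\ge2$ has modulus at most $2(j+1)9^{-j}$. These bounds sum to less than $0.1$.

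Hence ${\rm Re}(\tau-t)>0$ on both edges of the strip. The function $t$ decays at both ends of the strip, and its only poles there are $\pm i\mu$. The argument principle gives exactly two zeros, as claimed.

*Diagonalization.* Set $\kappa=1$ and $\mathcal L=y^{1-d}\nabla\cdot y^d\nabla$. Using $Q=({\bf p}+{\bf p}'/3)^2+\frac89y'$, one finds

$$
\nabla\cdot y^d\nabla\big(y^{1-d}Q^{-\mu}\big)=\frac{2d(1-d)}{Q^{\mu}}+\frac{4\mu\nu(1-{\bf p}\cdot{\bf p}'/3)}{Q^{\mu+1}}-\frac{32\mu(\mu+1)\,yy'}{9\,Q^{\mu+2}}.\tag{13}
$$

The identity holds for real $d$ when the Laplacian is written in the variables $p,\chi$. Its right-hand side is symmetric in ${\bf p}$ and ${\bf p}'$. Therefore $\mathcal L$ commutes with the integral operator of kernel $y^{1-d}Q^{-\mu}$.

The radial eigenfunctions of $\mathcal L$ that are smooth in $p^2$ are the Jacobi functions

$$
F_k={}_2F_1\big(a+\tfrac{ik}2,\,a-\tfrac{ik}2;\,\tfrac d2;\,-p^2\big).
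$$

For real $k$, the boundary terms in the integration by parts vanish as $p'^{-\mu}$. It follows that $y^aF_k$ is an eigenfunction of $T$, and the limit $x\to\infty$ identifies the eigenvalue as $t(k)$. With $c(k)=\Gamma(\frac d2)\Gamma(ik)/[\Gamma(a+\frac{ik}2)\Gamma(\frac{\mu+ik}2)]$, the hypergeometric connection formula gives

$$
\phi_k\equiv\frac{y^aF_k}{2k|c(k)|}=\frac{\sin[kx+\delta(k)]}k+O\big((1+x)e^{-2x}\big),\qquad T\phi_k=t(k)\phi_k .\tag{14}
$$

The error is uniform for $0<k\le\eta$, and $\phi_k$ has a nonzero limit at $k=0$.

The Jacobi transform with indices $\alpha>-1$ and $|\beta|\le\alpha+1$ is unitary and has no discrete part [14]. Here $\alpha=d/2-1$ and $\beta=d-1$. Thus $T$ is unitarily equivalent to multiplication by $t(k)$, and it has no normalizable eigenfunctions. In particular, Eq. (10) has no normalizable solution if $t(0)\le1$.

*Higher partial waves.* Equation (13) applies to every angular momentum $\ell$. The Gegenbauer projection raises $\alpha$ by $\ell$ and replaces Eq. (4) by

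$$
t_\ell(s)=\mathcal N\sum_{j\ge0}\Big(-\frac13\Big)^{\ell+2j}\frac{|\Gamma(j+\frac{\mu+\ell+is}2)|^2}{(d/2)_{\ell+j}\,j!}.
$$

For odd $\ell$ this is negative. For even $\ell\ge2$, the term with $j+\ell/2=j'$ is at most $2j'9^{-j'}$, so $t_\ell<9/32$. Hence all tetramers at unitarity are $s$-wave states.

### B. Large-momentum solution

We next solve, on the whole line, the equation

$$
(\tau+e^{2bx}-T_0)u=0,\qquad \tau=t(k),\quad 0<k\le\eta,\tag{15}
$$

for $b=\nu$ and $b=d-1$. Fix $\omega=\min(\mu/2,\,d-1)$ and define

$$
G(s)=\frac{\tau-t(s)}{\tau}\,\frac{s^2+\mu^2}{s^2-k^2},\qquad h(z)=-\frac1{4b}\int_{-\infty}^\infty ds\,\ln G(s)\cot\frac{\pi(z-is)}{2b}
$$

for $0<{\rm Re}\,z<2b$. By Sec. III A, $\ln G$ is analytic and $O(s^{-2})$ in $|{\rm Im}\,s|\le2$. Shifting the contour continues $h$ to $-2<{\rm Re}\,z<2+2b$. There it is bounded on closed substrips and obeys $h(z+2b)=h(z)+\ln G(iz)$. Consequently

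$$
U(z)=\tau^{z/2b}\,\Gamma\Big(\frac{z+ik}{2b}\Big)\Gamma\Big(\frac{z-ik}{2b}\Big)\frac{\Gamma(1+\frac{\mu-z}{2b})}{\Gamma(\frac{\mu+z}{2b})}\,e^{h(z)}\tag{16}
$$

satisfies $U(z+2b)=[t(iz)-\tau]U(z)$.

The function $U$ is analytic for $0<{\rm Re}\,z<\mu+2b$ and decays exponentially with $|{\rm Im}\,z|$. Hence $\int_{{\rm Re}\,z=\omega}U(z)e^{-zx}dz$ solves Eq. (15). We now move the contour to ${\rm Re}\,z=\omega+2b$, and to ${\rm Re}\,z=-\omega$ across the poles $\pm ik$. After normalization this gives a real solution with

$$
|u_k(x)|\lesssim e^{-(\omega+2b)x},\qquad \Big|u_k(x)-\frac{\sin[kx-\theta_b(k)]}k\Big|\lesssim e^{\omega x}.\tag{17}
$$

The bounds are uniform in $k$, because the residues are of order $1/k$. The phase of the residue at $z=ik$ gives

$$
\theta_b(k)=\frac{k\ln\tau}{2b}+{\rm Im}\ln\Gamma\Big(1+\frac{ik}b\Big)+\gamma(\mu)+\frac1{4b}{\rm P}\!\!\int ds\,\ln G(s)\coth\frac{\pi(k-s)}{2b},\tag{18}
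$$

where

$$
\gamma(q)=\frac1{2i}\ln\frac{\Gamma(1+\frac{q-ik}{2b})\Gamma(\frac{q-ik}{2b})}{\Gamma(1+\frac{q+ik}{2b})\Gamma(\frac{q+ik}{2b})}.
$$

The function $\theta_b(k)$ is smooth and is $O(k)$ at small $k$.

To simplify Eq. (18), we use the following identity for ${\rm Re}\,q>0$:

$$
\frac1{4b}{\rm P}\!\!\int ds\,\ln\frac{s^2+\mu^2}{s^2+q^2}\coth\frac{\pi(k-s)}{2b}=\gamma(q)-\gamma(\mu).
$$

Both sides vanish at $q=\mu$, and both have the $q$-derivative $-\sum_{j\in\mathbb Z}k/[k^2+(q+2b|j|)^2]$. Take the real part as $q\to ik+0$, where ${\rm Re}\,\gamma\to\pi/4-{\rm Im}\ln\Gamma(1+ik/b)$. At $k=\eta$ the result is

$$
\theta_b(\eta)=\frac\pi4+\Phi(b).\tag{19}
$$

For $b=\nu$ we also need the next pair of poles, $z=\pm i\eta-2\nu$. They lie inside the zero-free strip because $2\nu<2$. The recurrence for $U$ then gives, as $x\to-\infty$,

$$
u_\eta(x)=\frac1\eta{\rm Im}\left\{e^{i[\eta x-\theta_\nu(\eta)]}\left[1+\frac{e^{2\nu x}}{t(\eta-2i\nu)-1}\right]\right\}+o(e^{2\nu x}).\tag{20}
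$$

Finally, Eq. (15) has no nonzero square-integrable solution for any $\tau$. Such a solution $u$ could be taken real and would have $e^{2bx}u\in L^2$. Pairing its equation with that of the translate $u(x+x_0)$ gives $\int e^{2bx}u(x)u(x+x_0)dx=0$ for $x_0\ne0$. Letting $x_0\to0$ forces $u=0$.

### C. Bound states

Let $\tau_0(X)\ge\tau_1(X)\ge\dots$ be the positive eigenvalues of $T-V$. They are discrete, since $(\tau+V)^{-1/2}T(\tau+V)^{-1/2}$ is Hilbert–Schmidt for $\tau>0$. They lie below $t(0)$, and they increase strictly and continuously with $X$. The $n$th tetramer corresponds to the point $X_n=\ln(\lambda/\kappa_n)$ where $\tau_n=1$. For $X\ge X_n$ write $\tau_n=t(k_n)$, with $0<k_n\le\eta$.

As trial functions take the first $n+1$ Dirichlet sine modes of the interval $[\sqrt X,X-\sqrt X]$. On them, $V$, $\rho-1$ and $T-T_0$ are smaller than any power of $1/X$. Positivity of $T_0$ gives $t(0)-t(s)\le|t''(0)|s^2/2$. The min-max principle therefore yields

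$$
\limsup_{X\to\infty}Xk_n(X)\le(n+1)\pi.\tag{21}
$$

In particular $\tau_n\to t(0)>1$. Since $T-V<0$ for large negative $X$, every $X_n$ exists. Discreteness implies $X_n\to\infty$.

*Shape of an eigenfunction.* Let $X$ be large, and let $w$ be a real eigenfunction with eigenvalue $\tau=t(k)\ge1$. Since $w=Tw/(\tau+V)$, it is bounded and continuous. We normalize it by $\sup|w|=1$, so that $|w|\lesssim(1+V)^{-1}$.

Consider $\tau-T$ in the norm $\|f\|_\omega=\|e^{-\omega x}f\|_{L^2(\rho)}$. By Eq. (12), it differs by a compact operator from the Wiener–Hopf operator with symbol $\tau-t(s+i\omega)$. This symbol has no zeros. Its winding number is $-1$, because $\tau-t$ is even and has two zeros in $|{\rm Im}\,s|<\omega$.

By Krein's theorem [15], such an operator is Fredholm with index equal to minus the winding number, here $+1$. A null vector of the adjoint would be a normalizable eigenfunction of $T$, and there is none. So $\tau-T$ is onto, and its kernel is spanned by $\phi_k$. This holds on the compact interval $0\le k\le\eta$, so the right inverses can be chosen uniformly bounded.

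We have $(\tau-T)w=-Vw$ and $\|Vw\|_\omega\lesssim e^{-\omega X}$. Hence $w=A\phi_k+r$ with a constant $A$ and $\|r\|_\omega\lesssim e^{-\omega X}$. The equation $\tau r=Tr-Vw$ turns this into a pointwise bound:

$$
w=A\phi_k+r,\qquad |r(x)|\lesssim e^{\omega(x-X)}.\tag{22}
$$

The amplitude $A$ cannot be small. Suppose that $|A|\sup_{[0,X]}|\phi_k|\to0$ along a sequence $X\to\infty$. Then $|w(X+x)|\lesssim o(1)+e^{\omega x}$ for $x<0$, and $|w(X+x)|\lesssim e^{-2\nu x}$ for $x>0$. These functions are locally equicontinuous, so a subsequence converges to a square-integrable solution of Eq. (15) with supremum one. This was excluded in Sec. III B. Since $|\phi_k|\lesssim\min(1+x,1/k)$, we conclude that

$$
|A|\gtrsim k+1/X.\tag{23}
$$

*Quantization condition.* For a function $f$ on the whole line, define $Zf=T_0f-Tf$ at $x>0$. By Eq. (12), the kernel of $Z$ with respect to $dx'$ obeys

$$
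|Z(x,x')|\lesssim e^{-\mu|x-x'|}\times\begin{cases}1,&x'<0,\\ \rho(x')e^{-2x'},&x'>0.\end{cases}\tag{24}
$$

Put $u^X(x)=u_k(x-X)$ with $b=\nu$. Then $(\tau+V-T)u^X=Zu^X$, and pairing with $w$ gives the exact identity

$$
\langle w,Zu^X\rangle=0.\tag{25}
$$

For small $\beta>0$, Eq. (14) gives

$$
\langle\phi_k,Ze^{(ik-\beta)x}\rangle=[t(k+i\beta)-\tau]\,\langle\phi_k,e^{(ik-\beta)x}\rangle .
$$

As $\beta\to0$, the first factor is $i\beta t'(k)+O(\beta^2)$ and the second is $-e^{-i\delta}/(2ik\beta)+O(1)$. Therefore

$$
\langle\phi_k,Ze^{ikx}\rangle=\frac{|t'(k)|}{2k}\,e^{-i\delta(k)}.\tag{26}
$$

Let $S=k^{-1}\sin[k(x-X)-\theta_\nu(k)]$ and $\Theta=kX+\delta(k)+\theta_\nu(k)$. Equations (25) and (26) combine into

$$
\frac{A|t'(k)|}{2k^2}\sin\Theta=\langle r,ZS\rangle+\langle w,Z(u^X-S)\rangle .
$$

Equation (24) gives $|ZS|\lesssim Xe^{-\mu x}$. Together with Eqs. (17) and (22), this makes the right-hand side $O(Xe^{-\omega X})$. Using Eq. (23) and $|t'(k)|\gtrsim k$, we obtain

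$$
|\sin\Theta|\lesssim kX^2e^{-\omega X},\tag{27}
$$

uniformly in $0<k\le\eta$.

*Numbering of the levels.* Since $\delta+\theta_\nu=O(k)$, we have $\Theta\ge kX/2$ for large $X$. Equation (27) then excludes $\Theta\le\pi/2$.

So there is an $X_*$, independent of $n$, with the following property. For $X\ge\max(X_*,X_n)$, the phase $\Theta$ evaluated at $k_n(X)$ is close to $\pi j_n$, where $j_n\ge1$ is an integer. By continuity, $j_n$ is constant on this whole half-line, so it can be found from the limit $X\to\infty$. In that limit $Xk_n\to\pi j_n$, and Eq. (21) gives $j_n\le n+1$.

Suppose that two orthogonal eigenfunctions $w,w'$ had the same integer $j$. By Eqs. (14), (22) and (23),

$$
\langle w,w'\rangle=\frac{AA'}{kk'}\left[\int_0^X\sin^2\frac{\pi jx}X\,dx+o(X)\right]\ne0,
$$

which is a contradiction. The $j_n$ are thus distinct positive integers with $j_n\le n+1$, which forces $j_n=n+1$.

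At $X=X_n$ we have $k=\eta$, and Eq. (19) gives

$$
\eta X_n+\delta(\eta)+\frac\pi4+\Phi(\nu)=(n+1)\pi+\Delta_n,\qquad \Delta_n\to0.\tag{28}
$$

This proves the leading term of Eq. (6), with $\kappa_*$ given by Eq. (7).

### D. Finite-range correction

Take $k=\eta$ and $X=X_n$, so that $V=\zeta_ne^{2\nu x}$, and write $\phi=\phi_\eta$. By Eqs. (22) and (23), $w/A$ is uniformly bounded and tends to $\phi$ pointwise. With $S_1=\sin(\eta x+\delta)/\eta$ and $S_2=\cos(\eta x+\delta)/\eta$, Eq. (25) reads

$$
\sin\Theta\,\langle w,ZS_2\rangle=\cos\Theta\,\langle w,ZS_1\rangle+\langle w,Z(u^X-S)\rangle.\tag{29}
$$

We treat the three pairings in turn. For the first, Eq. (26) gives $\langle w,ZS_2\rangle/A\to|t'(\eta)|/2\eta^2$.

For the second, $ZS_1=(1-T)(S_1-\phi)$ and $(1-T)w=-Vw$. Hence

$$
\langle w,ZS_1\rangle=\zeta_n\langle w,e^{2\nu x}(\phi-S_1)\rangle .
$$

For the third, Eq. (20) shows that $(-1)^{n+1}(u^X-S)/\zeta_n$ is $O(e^{2\nu x})$ on the whole line. It tends pointwise to $v_{2\nu}$, where

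$$
v_\beta=\frac{e^{\beta x}}{2i\eta}\left[\frac{e^{i(\eta x+\delta)}}{t(\eta-i\beta)-1}-\frac{e^{-i(\eta x+\delta)}}{t(\eta+i\beta)-1}\right].
$$

Since $2\nu<2$, Eqs. (14) and (24) justify dominated convergence. Equation (29) yields

$$
\frac{\Delta_n}{\zeta_n}\to\frac{2\eta^2I(2\nu)}{|t'(\eta)|},\qquad I(\beta)=\langle\phi,e^{\beta x}(\phi-S_1)\rangle+\langle\phi,Zv_\beta\rangle.\tag{30}
$$

The function $I(\beta)$ is meromorphic for $-\mu<{\rm Re}\,\beta<2$. For $-\mu<\beta<0$ we have $(T_0-1)v_\beta=e^{\beta x}S_1$ and $\langle\phi,Tv_\beta\rangle=\langle\phi,v_\beta\rangle$. On that interval, therefore, $I(\beta)=\langle\phi,e^{\beta x}\phi\rangle$. Thus $I(2\nu)$ is the analytic continuation of this integral. Explicitly, one subtracts $e^{\beta x}S_1^2$ from the integrand and adds back the elementary continuation of $\int_0^\infty e^{\beta x}S_1^2dx$.

At fixed $\eta$, this expression for $I(4-2d)$ is meromorphic in $d$. We may evaluate it for $2<d<3$, where the integral converges:

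$$
\eta^2I(2\nu)=\frac1{4|c(\eta)|^2}\int_0^\infty dp\,p^{d-1}(1+p^2)F_\eta^2 .
$$

By formula 6.576.3 of Ref. [16], the unitary radial Fourier transform of $f(R)=R^{-\mu}K_{i\eta}(R)$ is $2^{-\nu}|\Gamma(a+\frac{i\eta}2)|^2F_\eta/\Gamma(\frac d2)$. Bessel's equation, one integration by parts and formula 6.576.4 of Ref. [16] give

$$
\int_0^\infty\! dR\,R^{d-1}f\,(1-\nabla^2)f=(\eta^2+5\mu^2)\int_0^\infty\!\frac{K_{i\eta}^2(R)}{R^{1+2\nu}}dR=(\eta^2+5\mu^2)\frac{\Gamma(-\nu)^2|\Gamma(-\nu+i\eta)|^2}{2^{3+2\nu}\,\Gamma(-2\nu)}.
$$

Parseval's identity now determines $I(2\nu)$. Inserting it into Eq. (30) gives $-\Delta_n/(\eta\zeta_n)\to B$, with $B$ as in Eq. (8). This completes the proof of Eq. (6).

The ratio of successive levels is

$$
\frac{\kappa_n}{\kappa_{n+1}}=e^{\pi/\eta}\Big[1+B\big(1-e^{-2\pi\nu/\eta}\big)\zeta_n+o(\zeta_n)\Big].\tag{31}
$$

By the duplication formula, $B$ has the sign of $1/\Gamma(d-3/2)$. The ratio therefore approaches its limit from above for $d>3/2$ and from below for $d<3/2$. In both cases the deviation shrinks asymptotically by the factor $e^{-2\pi\nu/\eta}$ per level. At $d=3/2$ the correction is linear in $r_0$ and its coefficient vanishes, as it does for three bosons in three dimensions [5].

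For illustration we evaluated the formulas by hand at $d=1.59$, the case studied in Ref. [12]. These approximate values play no part in the proofs:

$$
\eta\approx1.282,\quad \delta(\eta)\approx1.96,\quad \Phi(\nu)\approx2.20,\quad \lambda r_0\approx6.56\times10^{-3},\quad \kappa_*r_0\approx0.0268,\quad B\approx0.12 .
$$

Table I compares Eq. (6) with the published levels. No parameter is fitted and no shift of the index is made. The ground state has $\kappa_0>\lambda$ and lies outside the asymptotic regime.

**Table I.** Values of $\kappa_nr_0$ at unitarity for $d=1.59$.

| $n$ | Eq. (6) | Ref. [12] |
|---|---|---|
| 1 | $2.43\times10^{-3}$ | $2.48\times10^{-3}$ |
| 2 | $2.01\times10^{-4}$ | $2.00\times10^{-4}$ |
| 3 | $1.72\times10^{-5}$ | $1.71\times10^{-5}$ |
| 5 | $1.28\times10^{-7}$ | $1.27\times10^{-7}$ |
| 7 | $9.52\times10^{-10}$ | $9.38\times10^{-10}$ |

In this dimension $e^{-2\pi\nu/\eta}\approx0.134$, so convergence is fast. The correction term in Eq. (31) is about $2\times10^{-6}$ for $\kappa_6/\kappa_7$. The last three ratios in Ref. [12] instead exceed the limit by a nearly constant $2.3$–$2.4\times10^{-3}$. Equation (31) rules out such a plateau as the asymptotic behavior. We attribute it to discretization error, although an asymptotic statement cannot by itself certify a particular finite $n$.

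### E. Zero-energy thresholds

Now let $\sigma>0$. The bracket in Eq. (3) increases with $\kappa$. The kernel decreases with $\kappa$, both pointwise and as a quadratic form. Indeed, each term of its expansion is a positive multiple of $(pp')^{2j}(p^2+p'^2+\frac89\kappa^2)^{-\mu-2j}$, which is a Laplace integral of positive rank-one kernels.

The symmetrized (Birman–Schwinger) kernel converges in Hilbert–Schmidt norm as $\kappa\to0$ and tends to zero as $\kappa\to\infty$. The number of tetramers therefore equals the number of its eigenvalues above one at $\kappa=0$.

At $\kappa=0$ put $x=\ln(p/\sigma)$, $X=\ln(\lambda/\sigma)$ and $C=p^{-2a}w$. Equation (3) becomes

$$
(1+V+W-T_0)w=0,\qquad W=e^{-2(d-1)x},\tag{32}
$$

on the whole line with measure $dx$. Thus $\sigma_n$ is the point where the $n$th eigenvalue of $T_0-W-V$ equals one. The proof of Sec. III C applies with $T$ replaced by $T_0-W$, after three changes.

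1. The solution $\phi_k(x)$ is now $-u_k(-x)$ with $b=d-1$, so $\delta(k)$ is replaced by $\theta_{d-1}(k)$. By Sec. III B, $T_0-W$ has no normalizable eigenfunctions.

2. The index argument is applied to $1-(\tau+W)^{-1}T_0$, with weight $e^{-\omega x}$ on the whole line. Up to a compact operator, this is the identity on $x<0$ and the previous Wiener–Hopf operator, divided by $\tau$, on $x>0$. The bound in Eq. (22) becomes $|r|\lesssim e^{\omega(x-X)}/(1+W)$.

3. The operator $Z$ is multiplication by $W$. We have $|Ww|\lesssim\min(1,W)$ and $\omega<2(d-1)$. Hence both error terms leading to Eq. (27) remain $O(Xe^{-\omega X})$.

The trial functions, the derivation of Eq. (26) and the numbering argument are unchanged. We obtain $\eta X+\theta_\nu(\eta)+\theta_{d-1}(\eta)=(n+1)\pi+o(1)$, which by Eq. (19) is Eq. (9). Combining it with Eq. (28) eliminates the range:

$$
\lim_{n\to\infty}\frac{\kappa_n}{\sigma_n}=\exp\frac{\delta(\eta)-\Phi(d-1)-\pi/4}{\eta}.\tag{33}
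$$

This relates the binding energy of a shallow tetramer at unitarity to the coupling at which it reaches the four-atom continuum. It is the four-body counterpart of the relation between the three-body parameter and the threshold scattering length in Ref. [4].

## IV. Summary

We have derived the shallow tetramer spectrum of the two-channel model throughout the Efimov window in $1<d<2$. At unitarity only $s$-wave tetramers exist, and their binding momenta follow Eq. (6) with the levels counted from the ground state. The four-body parameter and the continuum thresholds reduce to one-dimensional integrals of an explicit function. The leading finite-range correction scales as $(\kappa_nr_0)^{4-2d}$, has a closed-form coefficient, and changes sign at $d=3/2$. The scaling factor therefore converges geometrically, which revises the conclusion drawn from the numerical spectrum. The results are asymptotic in the level number, so they do not give the energy of the deepest state. The one-dimensional scattering problem of Ref. [12] is not addressed here.
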